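\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\om}{\underline{\omega}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\Cusp}{\mathrm{Cusp}}
\newcommand{\mot}{\mathrm{mot}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
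\newcommand{\syn}{\mathrm{syn}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Syntomic Eisenstein classes]{Syntomic Eisenstein classes, $p$-adic Eisenstein series and Hecke's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai and Kings expressed the syntomic Eisenstein classes on the ordinary locus of the modular curve in terms of $p$-adic Eisenstein-Kronecker series. We give a short proof of their theorem. Starting from the residues at the cusps, we read off both the de Rham and the rigid component of the class from one identity of $q$-expansions. The argument needs neither the Eisenstein symbol nor the construction of a $p$-adic measure, and it yields the existence of the $p$-adic series in the formula.
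\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

The \emph{Eisenstein classes} on a modular curve arise by evaluating the elliptic polylogarithm of Beilinson and Levin \cite{BL} at torsion sections. Explicit formulas for their realizations are what connects them to special values of $L$-functions. In rigid syntomic cohomology the formula is due to Bannai and Kings \cite{BK1}: over the ordinary locus, the class is given by $p$-adic Eisenstein-Kronecker series. This result has been applied to the $p$-adic Beilinson conjecture for Hecke characters \cite{BK2} and to Rankin-Eisenstein classes \cite{KLZ}. Sprang \cite{Sp} extended it to the polylogarithm itself, by means of the Poincar\'e bundle and $p$-adic theta functions.

The purpose of this paper is to give a simpler proof of the theorem of Bannai and Kings, which is Theorem \ref{thm: main} below. The syntomic class of weight $k+2\ge3$ is a pair $(\alpha,\xi)$, consisting of an overconvergent section and an algebraic differential form related by
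\begin{equation}\label{eq: cocycle}
	\nabla\alpha=(1-\Phi)\xi .
\end{equation}
The proof in \cite{BK1} has four steps. The form $\xi$ is identified by comparison with Beilinson's Eisenstein symbol, whose de Rham realization was computed in \cite{Bei}. A variant of Katz's Eisenstein measure is constructed and shown to be supported on the units. Its negative moments are assembled into a solution of \eqref{eq: cocycle} on the Igusa tower, which must then be descended to an overconvergent section. Finally, a vanishing theorem for rigid cohomology on the ordinary locus shows that the resulting class is the Eisenstein class.

Our main idea is that \eqref{eq: cocycle} need not be solved. The regulator supplies a solution, and the mere fact that this solution has a $p$-adically bounded $q$-expansion determines $\xi$ as well as $\alpha$. Indeed, $\xi$ corresponds to a modular form $F$ of weight $k+2$, and $\alpha$ to a single $p$-adic modular form $A$ of weight $-k$. By the residue formula, $F$ differs from the expected Eisenstein series by a cusp form $f$. With $\theta=q\,d/dq$ and the Frobenius $\phi$, equation \eqref{eq: cocycle} becomes
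\[
	\theta^{k+1}(A-S)=(1-\phi)f
\]
for an explicit bounded power series $S$. The coefficients on the right are therefore more divisible by $p$ than Hecke's bound allows, unless $f=0$. Hence $A-S$ is constant, and this is the theorem.

This half-page argument on cusp forms (Proposition \ref{pro: vanishing}) takes the place of the Eisenstein symbol. Since we never construct a second syntomic class, we have no descent, overconvergence or comparison of classes to prove. About the polylogarithm we use only the residue formula of Beilinson and Levin, which is also the starting point of \cite{BK1}. Measures appear only in \S\ref{ss: measure}, where we check that our series are the ones defined there.

Several ingredients are borrowed. The reduction of $\nabla$ to $\theta^{k+1}$ is as in Coleman \cite{Co}. Sprang \cite{Sp} also starts from a solution of \eqref{eq: cocycle} known to exist, though with $\xi$ computed beforehand. Our divisibilities are congruences of Atkin and Swinnerton-Dyer type, as in Scholl \cite{Sch1}, and the device of turning such congruences into equalities by an archimedean estimate is used by Li and Long \cite[Lemma 1]{LL} for noncongruence forms. The weight argument of Lemma \ref{lem: unique} is the last step in the proof of the vanishing theorem in \cite{BK1}.

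The paper is arranged as follows. Section 1 recalls the Eisenstein classes and their residues. Section 2 rewrites \eqref{eq: cocycle} in terms of $q$-expansions. Section 3 contains the vanishing criterion for cusp forms. In Section 4 we introduce the $p$-adic Eisenstein-Kronecker series and prove the theorem. The appendix explains why a syntomic class is a pair $(\alpha,\xi)$. Comments on \cite{BK1} refer to its arXiv version.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Eisenstein classes and their residues}

Throughout, we fix integers $N\ge3$ and $k\ge1$, a prime $p\nmid N$, and a function $\varphi\colon(\bbZ/N)^2\to\bbQ$ with $\varphi(0)=0$. The letter $g$ denotes an element of $\GL_2(\bbZ/N)$, and $g\varphi(x):=\varphi(g^{-1}x)$. We let $\zeta$ be a primitive $N$-th root of unity.

\subsection{Modular forms}

Let $M$ be the modular curve of full level $N$, regarded as a scheme over $\bbZ[1/N]$, with compactification $\ol M$, universal elliptic curve $\pi\colon\cE\to M$ and Hodge bundle $\om$. By a \emph{modular form} of weight $k+2$ we mean an element $F\in\Gamma(\ol M_\bbQ,\om^{\otimes k+2})$. In particular, modular forms are defined over $\bbQ$.

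The Tate curve $\bbG_m/q^{N\bbZ}$ carries the differential $\omega_\can=dT/T$ and the level structure $\nu(a,b)=\zeta^aq^b$. Evaluating $F$ on it with the level structure $\nu\circ g$ gives the \emph{expansion of $F$ at $g$},
\[
	F_g\in\bbZ[\zeta][[q]]\otimes\bbQ .
\]
Thus the denominators are bounded, and $F$ is determined by its expansions \cite[\S\S1.2, 1.6]{Ka1}. It is a cusp form if $F_g(0)=0$ for all $g$.

The Kodaira-Spencer isomorphism $\om^{\otimes2}\cong\Omega^1_{\ol M}(\log\Cusp)$ sends $\omega_\can^2$ to $N\,dq/q$. We write $\xi_F$ for the section of $\om^{\otimes k}\otimes\Omega^1_{\ol M}(\log\Cusp)$ corresponding to $F/(k!N^{k+1})$. Its expansion at $g$ is
\begin{equation}\label{eq: xi}
	\frac{1}{k!}\,F_g\cdot\Bigl(\frac{\omega_\can}{N}\Bigr)^{k}\otimes\frac{dq}{q}.
\end{equation}

\subsection{The residue formula}\label{ss: residue}

We view $\varphi$ as a linear combination of non-zero torsion sections of $\cE$. Evaluating the polylogarithm on it gives the motivic Eisenstein class \cite[6.4.3]{BL}
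\[
	\Eis^{k+2}_\mot(\varphi)\in H^{k+1}_\mot(\cE^k,\bbQ(k+1))(\varepsilon),
\]
where $\varepsilon$ is Scholl's projector \cite{Sch2}. Put $\sH=R^1\pi_*\bbQ(1)$, taken in the de Rham or the rigid realization. The de Rham regulator maps the group above to
\begin{equation}\label{eq: Fil}
	\Fil^0H^1_\dR(M_\bbQ,\Sym^k\sH(1))
	=\Gamma\bigl(\ol M_\bbQ,\om^{\otimes k}\otimes\Omega^1_{\ol M}(\log\Cusp)\bigr).
\end{equation}
The image $\Eis^{k+2}_\dR(\varphi)$ of the motivic class is therefore $\xi_F$ for a unique modular form $F$, which at this point is unknown.

On the $k$-th power of the Tate curve with level structure $\nu\circ g$, take the residue along $q=0$ and then along $T_1=\dots=T_k=0$. This defines a $\bbQ$-valued map $\res_g$ on motivic cohomology \cite[\S1.1]{HK}, which may be computed in any realization. In de Rham cohomology it sends $h(q)\,\omega_\can^k\otimes dq/q$ to $h(0)$; this fixes the sign of the identification \eqref{eq: Fil}.

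\begin{theorem}[{\cite[2.2.3]{BL}, \cite[C.1.1]{HK}}]\label{thm: residue}
With $B_{k+2}$ the Bernoulli polynomial, we have
\[
	\res_g\Eis^{k+2}_\mot(\varphi)
	=-\frac{N}{k!\,(k+2)}\sum_{0\le a,b<N}g\varphi(a,b)\,B_{k+2}(b/N).
\]
\end{theorem}

\subsection{Eisenstein series}

For integers $d,d'$ we put
\[
	\psi_g(d,d'):=\sum_{a\in\bbZ/N}g\varphi(a,d)\,\zeta^{ad'}.
\]
This is the function denoted $P_1(\wh{g\varphi})$ in \cite{BK1}. The classical Eisenstein series $E=E_{k+2,0,\varphi}$ is the modular form of weight $k+2$ with expansions
\begin{multline}\label{eq: E}
	E_g=-\frac{N^{k+1}}{k+2}\sum_{0\le a,b<N}g\varphi(a,b)\,B_{k+2}(b/N)\\
	+\sum_{d,d'\ge1}d^{k+1}\bigl(\psi_g(d,d')+(-1)^k\psi_g(-d,-d')\bigr)q^{dd'};
\end{multline}
see \cite[3.2.5, 3.6.9]{Ka2} or \cite[\S3]{Kato}. By \eqref{eq: xi} we have $\res_g\xi_F=F_g(0)/(k!N^k)$. So Theorem \ref{thm: residue} says that $F_g(0)=E_g(0)$ for all $g$, which we record as follows.

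\begin{lemma}\label{lem: cusp}
If $\Eis^{k+2}_\dR(\varphi)=\xi_F$, then $F-E$ is a cusp form. \qed
\end{lemma}

\section{The differential equation on the ordinary locus}

In this section, we recall the standard facts on $p$-adic modular forms, and reduce \eqref{eq: cocycle} to an equation for one such form.

\subsection{$p$-adic modular forms}\label{ss: V}

Let $M^\ord\subset M_{\bbZ_p}$ be the complement of a divisor, finite \'etale over $\bbZ_p$, which lifts the supersingular points. For $p\ge5$ we take the zeros of $E_{p-1}$. Let $\cM^\ord$ be the $p$-adic completion of $M^\ord$, and let $\wt\cM\to\cM^\ord$ be the Igusa tower, the pro-\'etale $\bbZ_p^\times$-torsor of trivializations $\eta\colon\wh\cE\cong\wh\bbG_m$. We put
\[
	V:=\Gamma(\wt\cM,\cO)\otimes\bbQ,\qquad
	R:=\bbZ[\zeta]\otimes\bbZ_p,\qquad
	\Lambda:=\wh{R((q))}\otimes\bbQ,
\]
where the hat denotes $p$-adic completion. Note that $R$ involves every prime of $\bbZ[\zeta]$ above $p$, and that \emph{the coefficients of a series in $\Lambda$ are $p$-adically bounded}.

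An element $c\in\bbZ_p^\times$ acts on $\wt\cM$ by $\eta\mapsto c^{-1}\eta$. A function or section on $\wt\cM$ has \emph{weight} $w$ if every $c$ multiplies it by $c^w$. For example, $\wt\omega:=\eta^*(dT/T)$ has weight $-1$. We let $d\log q$ be the differential form on $\wt\cM$ corresponding to $\wt\omega^2/N$. The derivation $\theta$ of $V$ dual to $d\log q$ raises weights by $2$.

The Tate curve is canonically trivialized, with $\wt\omega=\omega_\can$. For each $g$ we thus have an expansion map
\[
	V\to\Lambda,\qquad A\mapsto A_g .
\]
It is injective by the $q$-expansion principle, and it transforms $\theta$ into $q\,d/dq$ \cite[\S5.2, 5.8.1]{Ka2}.

\subsection{The connection and the Frobenius}

We define sections $\wt u^\vee$ and $\wt\omega^\vee$ of $\sH$ over $\wt\cM$ by
\[
	\wt u^\vee:=\wt\omega/N,\qquad \nabla\wt u^\vee=\wt\omega^\vee\otimes d\log q .
\]
They have weights $-1$ and $1$, and they form a basis by the Kodaira-Spencer isomorphism. Moreover $\nabla\wt\omega^\vee=0$, since this holds on the Tate curve \cite[A1.3]{Ka1}. This is the basis used in \cite{BK1}; on its scaling see Remark \ref{rem: constants}.

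Division by the canonical subgroup defines an overconvergent lifting $\phi$ of the absolute Frobenius to $\cM^\ord$ \cite[Theorem 3.1]{Ka1}. The Frobenius $\Phi$ of $\sH$ is the pull-back along the quotient isogeny, divided by $p$ on account of the Tate twist. On the Tate curve this isogeny is $T\mapsto T^p$. It sends $\zeta^aq^b$ to $\zeta^{pa}q^{pb}$, and pulls $dT/T$ back to $p\,dT/T$. Hence $\Phi$ fixes $\omega_\can$, and $\phi$ acts on expansions at every $g$ by
\[
	\phi\Bigl(\sum c_nq^n\Bigr)=\sum\sigma(c_n)q^{pn},\qquad \sigma(\zeta)=\zeta^p .
\]
In $\Sym^k\sH(1)\otimes\Omega^1$, the additional twist cancels the factor $p$ in $\phi^*(dq/q)=p\,dq/q$. By \eqref{eq: xi}, the expansion of $(1-\Phi)\xi_F$ at $g$ is therefore
\begin{equation}\label{eq: Frobenius}
	\frac1{k!}\,(1-\phi)F_g\cdot\wt u^{\vee k}\otimes d\log q .
\end{equation}

\subsection{Reduction to one equation}

\begin{proposition}\label{pro: scalar}
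Let $F$ be a modular form of weight $k+2$, and let $\alpha$ be a section of $\Sym^k\sH(1)$ over the generic fiber of $\cM^\ord$ such that $\nabla\alpha=(1-\Phi)\xi_F$. Then there is an $A\in V$ of weight $-k$ such that the pull-back of $\alpha$ to $\wt\cM$ is
\[
	\wt\alpha=\sum_{n=0}^k\frac{(-1)^n}{(k-n)!}\,(\theta^{k-n}A)\,\wt\omega^{\vee n}\wt u^{\vee k-n},
\]
and $\theta^{k+1}A_g=(1-\phi)F_g$ for all $g$.
\end{proposition}

\begin{proof}
Write $\wt\alpha=\sum_n\frac{(-1)^n}{(k-n)!}A_n\,\wt\omega^{\vee n}\wt u^{\vee k-n}$ with $A_n\in V$, and put $A:=A_k$. Being a pull-back, $\wt\alpha$ has weight $0$, so $A$ has weight $-k$. The Leibniz rule gives
\[
	\nabla\wt\alpha=\Bigl(\frac{\theta A_0}{k!}\,\wt u^{\vee k}
	+\sum_{n=1}^k\frac{(-1)^n}{(k-n)!}(\theta A_n-A_{n-1})\,\wt\omega^{\vee n}\wt u^{\vee k-n}\Bigr)\otimes d\log q .
\]
Comparing with \eqref{eq: Frobenius}, we find $A_{n-1}=\theta A_n$ for $1\le n\le k$, and $(\theta A_0)_g=(1-\phi)F_g$.
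\end{proof}

\section{A vanishing criterion for cusp forms}

In this section, we prove the statement which will determine the de Rham class. Let $\cS$ be the finite-dimensional space of complex cusp forms of weight $k+2$ for $\Gamma_1(N^2)$, viewed as power series in $q=e^{2\pi i\tau}$, and let $U(\sum c_nq^n):=\sum c_{pn}q^n$. We use two classical facts \cite[\S\S5.2, 5.9]{DS}. The first is Hecke's bound: the $n$-th coefficient of any $h\in\cS$ is $O(n^{k/2+1})$. The second is that $\cS$ is stable under the Hecke operator
\begin{equation}\label{eq: Hecke}
	T_ph=Uh+p^{k+1}(\langle p\rangle h)(q^p),
\end{equation}
where the diamond operator $\langle p\rangle$ is an automorphism of $\cS$.

\begin{proposition}\label{pro: vanishing}
Let $f$ be a cusp form of weight $k+2$ on $\ol M_\bbQ$. If $(1-\phi)f_g\in\theta^{k+1}\Lambda$, then $f_g=0$.
\end{proposition}

\begin{proof}
Write $f_g=\sum_{n\ge1}a_nq^n$ and $(1-\phi)f_g=\sum_{n\ge1}b_nq^n$. Then $b_n=a_n-\sigma(a_{n/p})$, where $a_{n/p}=0$ if $p\nmid n$. By induction on $n$, it suffices to show that all $b_n$ vanish. We fix $m\ge1$ and prove $b_m=0$.

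For any embedding $\iota\colon\bbQ(\zeta)\to\bbC$, the function $\sum\iota(a_n)e^{2\pi in\tau/N}$ is a cusp form for $\Gamma(N)$. Replacing $\tau$ by $N\tau$, we see that $\sum\iota(a_n)q^n\in\cS$.

We first show that $b_{mp^r}=0$ for large $r$. The $b_n$ have bounded denominators, and series in $\Lambda$ have bounded coefficients. So by hypothesis there is an integer $D\ge1$ with $Db_n\in\bbZ[\zeta]\cap n^{k+1}R$ for all $n$. As $\bbZ[\zeta]\cap p^jR=p^j\bbZ[\zeta]$, it follows that
\[
	\beta_r:=D\,p^{-r(k+1)}\,b_{mp^r}\in\bbZ[\zeta].
\]
Hecke's bound gives $|\iota(\beta_r)|=O(p^{-rk/2})$ for every $\iota$. Since $k\ge1$, the norm of $\beta_r$ is an integer tending to $0$. Hence $b_{mp^r}=0$ for all $r\ge r_0$, say.

Next, consider the finite-dimensional space
\[
	W:=\{h(q)+h'(q^p)\mid h,h'\in\cS\},
\]
which contains $B:=\sum\iota(b_n)q^n$. The formulas $U(h'(q^p))=h'$ and \eqref{eq: Hecke} show that $\cS\subset UW\subset W$. Then \eqref{eq: Hecke} shows that $UW$ also contains $h'(q^p)$ for all $h'\in\cS$. Thus $U$ is an automorphism of $W$. By the Cayley-Hamilton theorem, $U^{-r_0}$ is a polynomial in $U$, so $B$ is a linear combination of the $U^rB$ with $r\ge r_0$. The $m$-th coefficient of each of these is $\iota(b_{mp^r})=0$. Hence $b_m=0$.
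\end{proof}

\section{$p$-adic Eisenstein series and the main theorem}

In this section, we characterize the $p$-adic Eisenstein-Kronecker series by their weights and expansions, and then determine the syntomic class.

\subsection{$p$-adic Eisenstein-Kronecker series}

For integers $t\ge1$ and $r$, consider the power series
\[
	S_{t,r,g}:=\sum_{\substack{d,d'\ge1\\ p\nmid d'}}d^{t-1}d'^{\,r}
	\bigl(\psi_g(d,d')+(-1)^{t+r}\psi_g(-d,-d')\bigr)q^{dd'}.
\]
It lies in $\Lambda$ because $d'$ is a $p$-adic unit, and $\theta S_{t,r,g}=S_{t+1,r+1,g}$.

The constant term of \eqref{eq: E} is rational, and $\sigma(\psi_g(d,d'))=\psi_g(d,pd')$. So $\phi E_g$ consists of the constant term of $E_g$ together with the terms for which $p\mid d'$. This gives
\begin{equation}\label{eq: depletion}
	(1-\phi)E_g=S_{k+2,0,g}=\theta^{k+1}S_{1,-1-k,g}.
\end{equation}

\begin{definition}\label{def: EK}
Let $t\ge1$ and $(t,r)\ne(1,-1)$. An element of $V$ is called the \emph{$p$-adic Eisenstein-Kronecker series} $E^{(p)}_{t,r,\varphi}$ if it has weight $t+r$, and its expansion at every $g$ is $S_{t,r,g}$ when $t\ge2$, and $S_{t,r,g}$ plus a constant when $t=1$.
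\end{definition}

\begin{lemma}\label{lem: unique}
There is at most one such element, even if the condition on the expansion is imposed for a single $g$.
\end{lemma}

\begin{proof}
For $t\ge2$ this is the $q$-expansion principle. For $t=1$, the difference of two such elements has constant expansion. By the same principle it lies in the ring of constants $R\otimes\bbQ\subset V$, so it has weight $0$. It also has weight $1+r\ne0$, hence it vanishes.
\end{proof}

The existence of the series that we need will be part of Theorem \ref{thm: main}.

\subsection{Comparison with the moments of Katz's measure}\label{ss: measure}

In \cite{BK1} and \cite[\S4]{BK2} the series are defined instead as moments. We check here that the moments satisfy Definition \ref{def: EK}, so that the two definitions agree by Lemma \ref{lem: unique}. Nothing else depends on this subsection.

Fix $g$ and put $r_m:=r+(p-1)p^m$. As $m\to\infty$, the function $y^{r_m}$ tends uniformly to $y^r$ on $\bbZ_p^\times$ and to $0$ on $p\bbZ_p$. For any $V$-valued measure $\mu$ on $\bbZ_p$ we thus have
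\begin{equation}\label{eq: limit}
	\int_{\bbZ_p^\times}y^r\,d\mu=\lim_{m\to\infty}\int_{\bbZ_p}y^{r_m}\,d\mu .
\end{equation}
Both the action of $\bbZ_p^\times$ and the coefficients of the expansion are continuous on $V$.

For $t\ge2$, the moment in question is \eqref{eq: limit} for the measure whose $j$-th moment, for $j\ge1$, is prescribed to be the form of weight $t+j$ with expansion $S_{t,j,g}$. The limit has weight $t+r$ and expansion $S_{t,r,g}$, as required.

For $t=1$ there is a constant term, and one uses Katz's measure \cite[Theorem 6.1.1]{Ka2} for $\psi_g$, regularized by an element $c\in\bbZ_p^\times$ of infinite order. For $j\ge2$, its $j$-th moment in the variable $y$ is $1-c^{1+j}$ times an Eisenstein series of weight $1+j$. The non-constant part of that series is the sum defining $S_{1,j,g}$, taken without the condition $p\nmid d'$. The terms with $p\mid d'$ disappear in the limit. So the unregularized moment $(1-c^{1+r})^{-1}\int_{\bbZ_p^\times}y^r\,d\mu$ has weight $1+r$ and expansion $S_{1,r,g}$ up to a constant, as required.

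\subsection{The syntomic class}

Let
\[
	\Eis^{k+2}_\syn(\varphi)\in H^1_\syn(M^\ord,\Sym^k\sH(1))
\]
be the image of $\Eis^{k+2}_\mot(\varphi)$ under Besser's regulator, restricted to the ordinary locus. As we recall in the appendix, it is a pair
\begin{equation}\label{eq: pair}
	(\alpha,\Eis^{k+2}_\dR(\varphi))\quad\text{with}\quad
	\nabla\alpha=(1-\Phi)\Eis^{k+2}_\dR(\varphi),
\end{equation}
where $\alpha$ is an overconvergent section of $\Sym^k\sH(1)$ on $M^\ord$.

\begin{theorem}[Bannai-Kings]\label{thm: main}
The series $E^{(p)}_{k+1-n,-1-n,\varphi}$ exist for $0\le n\le k$, and there is a unique overconvergent section $\alpha^{k+2}_\Eis(\varphi)$ of $\Sym^k\sH(1)$ on $M^\ord$ whose pull-back to $\wt\cM$ is
\[
	\sum_{n=0}^k\frac{(-1)^n}{(k-n)!}\,E^{(p)}_{k+1-n,-1-n,\varphi}\;\wt\omega^{\vee n}\wt u^{\vee k-n}.
\]
On the ordinary locus we have
\[
	\Eis^{k+2}_\syn(\varphi)=\bigl(\alpha^{k+2}_\Eis(\varphi),\,\Eis^{k+2}_\dR(\varphi)\bigr).
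\]
Moreover, $\Eis^{k+2}_\dR(\varphi)$ is the differential form $\xi_E$ attached to the Eisenstein series $E=E_{k+2,0,\varphi}$, which on $\wt\cM$ reads $\frac1{k!}E_{k+2,0,\varphi}\,\wt u^{\vee k}\otimes d\log q$.
\end{theorem}

\begin{proof}
Write $\Eis^{k+2}_\dR(\varphi)=\xi_F$, and let $A$ be the form of weight $-k$ which Proposition \ref{pro: scalar} attaches to the pair \eqref{eq: pair}. By Lemma \ref{lem: cusp}, $f:=F-E$ is a cusp form. Subtracting \eqref{eq: depletion} from $\theta^{k+1}A_g=(1-\phi)F_g$, we obtain
\[
	\theta^{k+1}\bigl(A_g-S_{1,-1-k,g}\bigr)=(1-\phi)f_g\qquad\text{for all }g .
\]
The left hand side lies in $\theta^{k+1}\Lambda$, so $f=0$ by Proposition \ref{pro: vanishing}. This proves $\Eis^{k+2}_\dR(\varphi)=\xi_E$.

The same identity now shows that $A_g-S_{1,-1-k,g}$ is constant. As $A$ has weight $-k$, this means $A=E^{(p)}_{1,-1-k,\varphi}$. For $n<k$, the form $\theta^{k-n}A$ has weight $k-2n$ and expansions $S_{k+1-n,-1-n,g}$, so it is $E^{(p)}_{k+1-n,-1-n,\varphi}$. By Proposition \ref{pro: scalar}, the overconvergent section $\alpha$ has the stated pull-back. It is the only such section, because restriction to $\cM^\ord$ and pull-back to the torsor $\wt\cM$ are both injective.
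\end{proof}

\begin{remark}\label{rem: constants}
The theorem is written in the form in which it is restated in \cite[\S4]{BK2}. In \cite[\S3]{BK1}, the de Rham class carries an extra factor $2N^{-k-1}$, which is not displayed in \cite[\S5]{BK1}. Our conventions absorb this factor. We normalize all Eisenstein series by the $q$-expansion stated in \cite[\S3]{BK1}, which is that of twice the lattice sum defined there, and we have $\wt u^{\vee k}\otimes d\log q=N^{-k-1}\wt\omega^{k+2}$. Any other scaling of the series or of $\wt u^\vee$ changes the formulas for both entries of the pair by the same constant.
\end{remark}

\appendix

\section{Cocycles in rigid syntomic cohomology}

In this appendix, we unwind the definitions behind \eqref{eq: pair}.

\subsection{Classes of degree one}

Let $X$ be $M_{\bbZ_p}$ or $M^\ord$, equipped with an overconvergent lifting of Frobenius, and let $Z=\ol M_{\bbZ_p}\setminus X$. Put $\sN=\Sym^k\sH(1)$. Choose a finite affine covering of $\ol M_{\bbZ_p}$. Let $C_\dR$ be the total \v Cech complex of the de Rham complex of $\sN$ on $\ol M_{\bbQ_p}$ with logarithmic poles along $Z$, and let $C_\rig$ be that of the overconvergent de Rham complex of $\sN$ on $X$. By definition (\cite{Ba}, \cite[Appendix]{BK1}), $H^*_\syn(X,\sN)$ is the cohomology of
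\[
	\Cone\bigl(1-\Phi\colon\Fil^0C_\dR\to C_\rig\bigr)[-1].
\]

\begin{lemma}\label{lem: pairs}
The group $H^1_\syn(X,\sN)$ consists of the pairs $(\alpha,\xi)$ satisfying \eqref{eq: cocycle}, where $\alpha$ is an overconvergent section of $\sN$ on $X$ and $\xi\in\Gamma(\ol M_{\bbQ_p},\om^{\otimes k}\otimes\Omega^1(\log Z))$. The image of $(\alpha,\xi)$ in de Rham cohomology is the class of $\xi$.
\end{lemma}

\begin{proof}
We have $\Fil^0\sN=0$ and $\Fil^{-1}\sN=\om^{\otimes k}$. So the complex vanishes in degree $0$, and there are no coboundaries in degree $1$. An element of degree $1$ is a pair of \v Cech $0$-cochains $(\alpha_i)$, $(\xi_i)$. It is a cocycle precisely when both families glue and $\nabla\alpha_i=(1-\Phi)\xi_i$. The map to de Rham cohomology is induced by the projection to $\Fil^0C_\dR$.
\end{proof}

\subsection{The Eisenstein class}

Besser's regulator, which lifts the de Rham regulator \cite[Theorem 7.5]{Bes}, maps $\Eis^{k+2}_\mot(\varphi)$ to $H^{k+1}_\syn(\cE^k_{\bbZ_p},k+1)(\varepsilon)$. Rigid and de Rham cohomology agree for $\cE^k_{\bbZ_p}$, and $H^0_\dR(M_{\bbQ_p},\sN)=0$ because $\Gamma(N)$ has no invariants in $\Sym^k\bbC^2$. By the long exact sequences of the cones, both Besser's group and $H^1_\syn(M_{\bbZ_p},\sN)$ are therefore the space of $\Phi$-invariants in $\Fil^0H^1_\dR(M_{\bbQ_p},\sN)$. This identification defines the syntomic Eisenstein class in $H^1_\syn(M_{\bbZ_p},\sN)$.

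By Lemma \ref{lem: pairs} and \eqref{eq: Fil}, this class is a pair whose second entry is the form $\Eis^{k+2}_\dR(\varphi)$. Restriction to $M^\ord$ and passage to the lifting $\phi$ affect only the first entry. This gives \eqref{eq: pair}.

\end{document}
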